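\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}_{2}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the classification of $(TE)$-structures over the nilpotent $F$-manifold germ $\mathcal N_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We give a short, self-contained proof of the formal and holomorphic classification of $(TE)$-structures over the $F$-manifold germ $\N$, due to David and Hertling. It rests on the fact that a change of the base coordinate may depend on the variable $z$ without affecting the isomorphism class. We also recover the list of Euler fields induced by $(TE)$-structures.

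\section{Introduction}

A Frobenius manifold in the sense of Dubrovin \cite{Du} carries a multiplication on its tangent bundle, a flat metric and an Euler field. Discarding the metric leads to the $F$-manifolds of Hertling and Manin \cite{HM}. Between the two notions stand the $(TE)$-structures, which are flat connections over $\C\times M$ with a pole of Poincar\'e rank one along $\{0\}\times M$. Under a non-degeneracy assumption, the unfolding condition, such a connection makes $M$ an $F$-manifold with Euler field (see \cite{DH-M}).

One would like to know all $(TE)$-structures which produce a given $F$-manifold. In dimension two, the irreducible germs of $F$-manifolds are the germs $I_{2}(m)$, for which the answer is in \cite{DH-M}, and one further germ $\N$ (Theorem 4.7 of \cite{Hbook}). The latter is $(\C^{2},0)$ with coordinates $(t_{1},t_{2})$, unit field $\partial_{1}$ and $\partial_{2}\circ\partial_{2}=0$.

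David and Hertling \cite{DH} found the formal and holomorphic normal forms over $\N$. Their formal argument starts from the classification of $(T)$-structures in \cite{DH-T}, computes the automorphisms of the relevant ones, and follows the action of these automorphisms coefficient by coefficient. Their holomorphic argument uses a convergence theorem from \cite{DH-M}, the existence of Birkhoff normal forms for irreducible connections, and Malgrange's universal deformations, which are then integrated explicitly. Later Hertling \cite{H21} classified, independently of \cite{DH}, all $(TE)$-structures of rank two over arbitrary germs. He combines normal forms over a point with Malgrange's theorem and with a separate study of the unfoldings of logarithmic connections.

Here we prove the classification of \cite{DH} using none of these results. After removing the trace and the variable $t_{1}$, we have a connection in two variables $(z,t)$, with a simple pole in the direction of $t$. Parallel transport over a distance $O(z)$ in that direction is therefore regular at $z=0$. It follows that {\it the coordinate $t$ may be replaced by any coordinate $\tau(z,t)$}, although isomorphisms of $(TE)$-structures are only allowed to cover maps independent of $z$. A primitive section determines a second order equation $zy''=fy$ and a vector field $V=z\partial_{z}-b\,\partial_{t}$, and one of three choices of $\tau$ always applies.
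\begin{itemize}
\item If $f(0,t)\equiv0$, take a quotient of two solutions of $zy''=fy$. What remains is a logarithmic connection in $z$ with a marked line.
\item If $f(0,t)\not\equiv0$ and $V$ vanishes at the origin, linearize $V$. Flatness then forces $f$ to be a monomial.
\item Otherwise straighten $V$. What remains is a perturbed Bessel equation, classified by one formal invariant and the trace of its monodromy.
\end{itemize}
Except for the last step of the third case, one argument serves for both formal and convergent series.

Several ingredients are not new. The pair $(f,b)$, its flatness equation, the role of $f(0,0)b(0,0)$, and the M\"obius maps and operators $L_{n}$ of Section \ref{first} appear in \cite{DH}. The splitting of the variable $t_{1}$ and the invariant $q$ appear in Section 3.2 of \cite{H21}. Exponentiating operators built from $z\nabla$ is a familiar device in quantum cohomology, see e.g.\ \cite{Gi}. The first two cases end with the classical arguments for Levelt's normal form and for Poincar\'e's linearization (see \cite{IY}). The last step of the third case belongs to the theory of Birkhoff invariants \cite{JLP}, and we treat it by Sibuya's method of rotating a recessive solution \cite{Si}. In one variable, Klime\v{s} \cite{Kl} compares coordinate changes of second order equations with transformations of their companion systems. The contribution of this paper is the reduction through $\tau(z,t)$, after which short forms of these classical arguments suffice. We prove all of them, assuming only basic complex analysis and the existence theorem for holomorphic differential equations.

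\medskip

{\bf Structure of the paper.} Section \ref{prelim} contains the definitions and the result on coordinates depending on $z$. The formal classification is proved in Section \ref{formal} and the holomorphic one in Section \ref{holom}. Section \ref{euler} treats Euler fields. Three standard estimates are proved in the appendix.

\section{Preliminary material}\label{prelim}

\begin{notation}{\rm We write $t=t_{2}$, a prime for $\partial_{t}$, and $a=\sum_{n\geq0} a_{n}z^{n}$ for the expansion of a function or matrix in powers of $z$. In the {\it holomorphic setting}, $\R=\C\{z,t\}$ and $\R_{z}=\C\{z\}$. In the {\it formal setting}, $\R_{z}=\C[[z]]$ and $\R$ consists of the formal series whose coefficients $a_{n}(t)$ are holomorphic on a common disc. Elements of $\R$, or of the analogous ring with more variables in place of $t$, and matrices of such elements, are called {\it regular}.

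In both settings one can take square roots of units, solve linear differential equations in $t$ with regular coefficients, and invert and substitute a {\it coordinate}, by which we mean $\tau\in\R$ with $\tau(0,0)=0$ and $\tau'(0,0)\neq0$. In the formal setting this is done order by order in $z$, on a disc which is fixed at order zero. Statements which name no setting hold in both.}
\end{notation}

\subsection{$(TE)$-structures over $\N$}

We work with germs at the origin and write connections as $\nabla\underline{s}=\underline{s}\cdot\Omega$ in a basis $\underline{s}=(s_{1},s_{2})$. An automorphism of $\N$ preserves $\partial_{1}$ and the direction of $\partial_{2}$. So the automorphisms are the maps $(t_{1},t)\mapsto(t_{1},h(t))$ with $h\in\mathrm{Aut}(\C,0)$.

\begin{defn}
A $(TE)$-structure over $\N$ is given by a flat connection form
$$
\Omega=z^{-1}(A_{1}dt_{1}+A_{2}dt_{2})+z^{-2}B\,dz,
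$$
where $A_{1},A_{2},B$ are regular $2\times2$ matrices and, along $z=0$, $A_{1}$ is the identity and $A_{2}$ is nilpotent and nowhere zero. Its Euler field $E_{1}\partial_{1}+E_{2}\partial_{2}$ is defined by $E_{1}A_{1}+E_{2}A_{2}=-B$ along $z=0$.

An isomorphism between $\Omega$ and $\tilde\Omega$ consists of $h\in\mathrm{Aut}(\C,0)$ and an invertible regular matrix $T$ with $dT+(h^{*}\Omega)T=T\tilde\Omega$. It is a gauge isomorphism if $h$ is the identity.
\end{defn}

The conditions on $A_{1}$, $A_{2}$ say that the unfolding condition holds and that the induced multiplication is that of $\N$. Thus these are the notions of \cite{DH}. The next lemma will be applied three times.

\begin{lem}\label{transport}
Let $\Omega$ be a flat, trace-free connection form in variables $z,\sigma,\dots$, with poles only along $z=0$, where $\sigma$ ranges over a disc centred at $0$. If the coefficient $K$ of $d\sigma$ is regular, then a regular change of basis of determinant one transforms $\Omega$ into (the pull-back of) $\Omega|_{\sigma=0}$.
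\end{lem}

\begin{proof}
Solve $\partial_{\sigma}T=-KT$ with $T|_{\sigma=0}=\Id$. Then $\det T=1$. The transformed form has no $d\sigma$-term, so by flatness it is independent of $\sigma$.
\end{proof}

\subsection{Pre-normal forms}

For $c,\alpha\in\C$ let $\omega_{c,\alpha}=z^{-1}dt_{1}+z^{-2}(-t_{1}+c+\alpha z)dz$. By a {\it reduced structure} we mean a flat, trace-free form $z^{-1}A\,dt+z^{-2}B\,dz$, where $A,B$ have entries in $\R$ and $A|_{z=0}$ is nilpotent and nowhere zero. A section $s$ is {\it primitive} if $(s,z\nabla_{t}s)$ is a basis. Such sections exist because $A(0,0)$ is not scalar.

\begin{lem}\label{prenormal}
i) Every $(TE)$-structure over $\N$ is gauge isomorphic to the sum of $\omega_{c,\alpha}\Id$ and a reduced structure. Two such sums are isomorphic if and only if they have the same $(c,\alpha)$ and isomorphic reduced parts.

ii) A primitive section of a reduced structure has a unit multiple $s_{1}$ such that the basis $s_{1}$, $s_{2}=z\nabla_{t}s_{1}$ has determinant one. In any such basis
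\begin{equation}\label{AB}
A=\begin{pmatrix}0&zf\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}-\frac z2(b'+1)&zfb-\frac{z^{2}}2b''\\[2pt] b&\frac z2(b'+1)\end{pmatrix},
\end{equation}
where $f,b\in\R$ satisfy
\begin{equation}\label{flat}
z\partial_{z}f=f+bf'+2b'f-\tfrac z2\,b'''.
\end{equation}
Conversely, (\ref{AB}) and (\ref{flat}) define a reduced structure, denoted $\Omega(f,b)$.
\end{lem}

\begin{proof}
i) Up to a regular form, $\frac12\tr\Omega$ equals $z^{-1}dt_{1}+z^{-2}(u+vz)dz$ with $u,v$ independent of $z$. Since it is closed, $du=-dt_{1}$ and $dv=0$. Hence $\frac12\tr\Omega=\omega_{c,\alpha}+dg$ with $g$ regular, and multiplying the basis by $e^{-g}$ removes $dg$. Now Lemma \ref{transport} applies to $\Omega-\omega_{c,\alpha}\Id$ with $\sigma=t_{1}$. An isomorphism changes $\tr\Omega$ by a regular form, so it preserves $(c,\alpha)$. The scalar parts then cancel from $dT+(h^{*}\Omega)T=T\tilde\Omega$, and the $dt_{1}$-component of this equation reads $\partial_{1}T=0$.

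ii) Multiplying $s$ by a unit multiplies $\det(s,z\nabla_{t}s)$ by the square of that unit, which gives $s_{1}$. In the basis $(s_{1},s_{2})$ the matrix $A$ is trace-free, has first column $(0,1)^{\mathrm t}$ and is nilpotent at $z=0$. So it is as in (\ref{AB}). Write $B=\left(\begin{smallmatrix}a&e\\b&-a\end{smallmatrix}\right)$. Flatness means $zB'-z^{2}\partial_{z}A+zA+[A,B]=0$, that is,
$$
2a=-z(b'+1),\qquad e=za'+zfb,\qquad z^{2}\partial_{z}f=e'-2fa.
$$
These equations are equivalent to (\ref{AB}) and (\ref{flat}).
\end{proof}

\begin{lem}\label{invariants}
If $(h,T)$ is an isomorphism between $\Omega(f,b)$ and $\Omega(\tilde f,\tilde b)$, then
$$
\tilde f_{0}=(h')^{2}\,(f_{0}\circ h),\qquad \tilde b_{0}=(b_{0}\circ h)/h'.
$$
In particular, the order of $f_{0}$ at $0$ and $q:=f(0,0)\,b(0,0)^{2}$ are invariants.
\end{lem}

\begin{proof}
The entries $(1,1)$, $(2,1)$ and $(1,2)$ of $zT'+h'(A\circ h)T=T\tilde A$ give successively
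$$
T_{12}\equiv0,\qquad T_{22}\equiv h'T_{11},\qquad h'(f\circ h)T_{22}\equiv\tilde fT_{11}\pmod z .
$$
From $(B\circ h)T\equiv T\tilde B$ we get $(b\circ h)T_{11}\equiv\tilde bT_{22}$. The claim follows, as $T_{11}$ is a unit.
\end{proof}

\subsection{Coordinates which depend on $z$}

To $\Omega(f,b)$ we attach the vector field
$$
V=z\partial_{z}-b\,\partial_{t}.
$$
By (\ref{AB}), the matrix $(B-bA)/z$ of $\nabla_{V}$ is regular and upper triangular. So $\nabla_{V}$ has no pole and preserves $\R s_{1}$. Since $\nabla_{t}s_{1}=s_{2}/z$, no other vector field $X$ with $Xz=z$ has the property that $\nabla_{X}$ preserves $\R s_{1}$.

\begin{prop}\label{key}
Let $\tau\in\R$ be a coordinate. Written in the variables $(z,\tau)$, the form $\Omega(f,b)$ is a reduced structure isomorphic to the original one. If $V\tau=-\tilde b(z,\tau)$, then it is isomorphic to $\Omega(\tilde f,\tilde b)$ for some $\tilde f$.
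\end{prop}

\begin{proof}
Write the inverse change as $t=h(\tau)+z\psi(z,\tau)$. Pull back $\Omega(f,b)$ by
$$
t=h(\tau)+\sigma z\psi(z,\tau),\qquad |\sigma|<2.
$$
The coefficient of $d\sigma$ is $\psi A$, which is regular. By Lemma \ref{transport}, the restrictions to $\sigma=0$ and $\sigma=1$ differ by a regular change of basis of determinant one. The former is $h^{*}\Omega(f,b)$ and the latter is $\Omega(f,b)$ in the variables $(z,\tau)$. This proves the first claim.

As $\partial_{\tau}$ is a unit multiple of $\partial_{t}$, the section $s_{1}$ is still primitive in the new variables. Apply Lemma \ref{prenormal} ii) to it. By the uniqueness noted above, the vector field attached to the resulting form is $V$, which now reads $z\partial_{z}+(V\tau)\partial_{\tau}$.
\end{proof}

\section{Formal classification}\label{formal}

This section proves the two statements below, which are Theorems 9 and 10 of \cite{DH}. The matrices listed there are obtained by inserting our pairs $(f,b)$ into (\ref{AB}). The entry $b=\lambda t$ collects four of the nine lines in part iii) of that list.

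\begin{thm}\label{thm-formal}
Every formal $(TE)$-structure over $\N$ is formally isomorphic to $\omega_{c,\alpha}\Id+\Omega(f,b)$, with $c,\alpha\in\C$ and $(f,b)$ one of the following:

i) $f=1$ and $b=c_{0}-\frac t2$, where $c_{0}\in\C$;

ii) $f=t^{r}$ and $b=-\frac t{r+2}$, where $r\in\Z_{\geq1}$;

iii) $f=0$ and $b$ one of
\begin{gather*}
t^{2},\qquad \lambda t\ \ (\lambda\in\C),\qquad \lambda t+1\ \ (\lambda\in\C,\ \lambda\notin\Z\setminus\{0\}),\\
nt+1+\gamma z^{n}t^{2},\qquad nt+z^{n}t^{2},\qquad -nt+z^{n}\qquad(n\in\Z_{\geq1},\ \gamma\in\C).
\end{gather*}
\end{thm}

We call these structures the formal normal forms.

\begin{thm}\label{thm-unique}
Two distinct formal normal forms are formally isomorphic exactly when they have the same $(c,\alpha)$ and differ by $c_{0}\mapsto-c_{0}$ in i), or by $\lambda\mapsto-\lambda$ in the family $b=\lambda t+1$ of iii). They are never formally gauge isomorphic.
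\end{thm}

By Lemma \ref{prenormal} it is enough to classify the structures $\Omega(f,b)$. At $z=0$, equation (\ref{flat}) becomes
\begin{equation}\label{flat0}
f_{0}+b_{0}f_{0}'+2b_{0}'f_{0}=0 .
\end{equation}
If $b_{0}(0)\neq0$, this is a non-singular linear equation for $f_{0}$, so $f_{0}\equiv0$ or $f_{0}(0)\neq0$. Hence exactly one of three cases occurs:
$$
f_{0}\equiv0;\qquad\quad f_{0}\not\equiv0\ \text{ and }\ b_{0}(0)=0;\qquad\quad q\neq0 .
$$
We treat the first two in both settings at once.

\subsection{The first case: $f_{0}\equiv0$}\label{first}

For $b=\beta_{0}+\beta_{1}t+\beta_{2}t^{2}$ with $\beta_{i}\in\R_{z}$, put
$$
N_{b}=\begin{pmatrix}-\beta_{1}/2&-\beta_{2}\\ \beta_{0}&\beta_{1}/2\end{pmatrix}.
$$
This identifies such polynomials with the trace-free matrices over $\R_{z}$. Checking on $1,t,t^{2}$ gives $[N_{b},N_{g}]=N_{b'g-bg'}$.

\begin{lem}\label{log}
i) If $f_{0}\equiv0$, then $\Omega(f,b)$ is isomorphic to some $\Omega(0,\tilde b)$. In any structure of the latter form, $\tilde b$ is a polynomial of degree at most two in $t$.

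ii) $\Omega(0,b)$ and $\Omega(0,\tilde b)$ are isomorphic if and only if
\begin{equation}\label{U}
z\partial_{z}U+N_{b}U=UN_{\tilde b}
\end{equation}
has a solution $U=(u_{ij})\in GL_{2}(\R_{z})$ with $U(0)$ upper triangular. The corresponding isomorphism covers $h(t)=\frac{u_{22}(0)t}{u_{11}(0)+u_{12}(0)t}$.
\end{lem}

\begin{proof}
i) As $f/z\in\R$, the equation $y''=(f/z)y$ has solutions $y,\hat y\in\R$ with $y=\hat y'=1$ and $y'=\hat y=0$ at $t=0$. Use the coordinate $\tau=\hat y/y$ in Proposition \ref{key}. Then $\partial_{\tau}=y^{2}\partial_{t}$. The basis
$$
\tilde s_{1}=s_{1}/y,\qquad \tilde s_{2}=z\nabla_{\tau}\tilde s_{1}=ys_{2}-zy's_{1}
$$
has determinant one, and $\nabla_{t}\tilde s_{2}=(fy-zy'')s_{1}=0$. So $\tilde f=0$, and (\ref{flat}) gives $\tilde b'''=0$.

ii) Let $S(t)=\left(\begin{smallmatrix}1&0\\-t/z&1/z\end{smallmatrix}\right)$. For $\Omega(0,b)$, the meromorphic basis $\underline s\cdot S$ is annihilated by $\nabla_{t}$. Its connection form is therefore independent of $t$, and evaluation at $t=0$ shows that it is $(N_{b}-\frac12\Id)\frac{dz}z$. Hence the meromorphic solutions of $dT+(h^{*}\Omega)T=T\tilde\Omega$ are the matrices
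$$
T=S(h)\,U\,S(t)^{-1}=\begin{pmatrix}u_{11}+u_{12}t&zu_{12}\\[2pt]
\frac1z\big(u_{21}+u_{22}t-h\,(u_{11}+u_{12}t)\big)&u_{22}-hu_{12}\end{pmatrix},
$$
where $U$ has entries in $\R_{z}[z^{-1}]$ and satisfies (\ref{U}). Inspecting $T_{11}$, $T_{22}$, $T_{21}$ in turn, we see that $T$ is regular if and only if $U$ is regular and $u_{21}+u_{22}t=h\,(u_{11}+u_{12}t)$ at $z=0$. Since $\det T=\det U$ and $h(0)=0$, the claim follows.
\end{proof}

\begin{prop}\label{case1}
If $f_{0}\equiv0$, then $\Omega(f,b)$ is isomorphic to a structure from Theorem \ref{thm-formal} iii). Two distinct structures from that list are isomorphic if and only if they are $\Omega(0,\pm\lambda t+1)$.
\end{prop}

\begin{proof}
By Lemma \ref{log} we may assume that $f=0$.

{\it The leading term.} By Lemmas \ref{invariants} and \ref{log}, isomorphisms act on the vector field $b_{0}\partial_{t}$ on $\mathbb P^{1}$ through M\"obius maps fixing $0$, and constant matrices $U$ realize all such maps. Unless $b_{0}$ is a multiple of $t^{2}$, this vector field has a zero different from $0$, which we send to $\infty$. After rescaling $t$, we obtain
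$$
b_{0}=t^{2}\qquad\text{or}\qquad b_{0}=\lambda t+\epsilon,\quad\epsilon\in\{0,1\}.
$$
The order of $b_{0}$ at $0$ and the discriminant $-4\det N_{b_{0}}$ are invariants, and so is $b_{0}'(0)$ when $b_{0}(0)=0$. The only possible equivalence among these leading terms is thus between $\lambda t+1$ and $-\lambda t+1$. It is realized by $h=t/(1-\lambda t)$, and the corresponding constant $U$ is an isomorphism between the structures $\Omega(0,\pm\lambda t+1)$. If $\epsilon=1$, we choose the sign so that $\lambda\notin\Z_{<0}$.

{\it The higher terms.} Let $n\geq1$ and let $g\in\C[t]$ have degree at most two. The matrix $U=\exp(z^{n}N_{g})$ replaces $b$ by $b+z^{n}L_{n}g+O(z^{n+1})$, where
$$
L_{n}g=ng+b_{0}'g-b_{0}g'
$$
corresponds to $n+\ad N_{b_{0}}$. If $b_{0}=t^{2}$, then $N_{b_{0}}$ is nilpotent and all $L_{n}$ are invertible. Otherwise
$$
L_{n}t^{k}=\big(n+(1-k)\lambda\big)t^{k}-k\epsilon t^{k-1},\qquad k=0,1,2 .
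$$
So $L_{n}$ is invertible unless $\lambda=\pm n$. In that case its image has the complement $\C m$, where $m=t^{2}$ if $\lambda=n$ and $m=1$ if $\lambda=-n$. Removing terms one order at a time, we obtain a formal $U$ which takes $b$ to $b_{0}$, or to $b_{0}+\gamma z^{n}m$ if $\lambda=\pm n$. In the holomorphic setting $U$ converges, by (\ref{U}) and Lemma \ref{app-fuchs}. If $\epsilon=0$, a constant diagonal $U$ makes $\gamma\in\{0,1\}$. This gives the list.

{\it The constant $\gamma$.} Let $\lambda=\pm n$ and suppose that $U$ as in Lemma \ref{log} relates $b_{0}+\gamma z^{n}m$ to $b_{0}+\tilde\gamma z^{n}m$. The terms of order $0$ and $n$ in (\ref{U}) show that $U_{0}$ commutes with $N_{b_{0}}$ and that
$$
(n+\ad N_{b_{0}})(U_{n}U_{0}^{-1})=\tilde\gamma\,U_{0}N_{m}U_{0}^{-1}-\gamma N_{m}.
$$
The matrix $N_{m}$ is not in the image of $n+\ad N_{b_{0}}$. So $\tilde\gamma=0$ implies $\gamma=0$, and conversely by symmetry. This settles the case $\epsilon=0$. If $\epsilon=1$, the eigenvector $(1,0)^{\mathrm t}$ of $U_{0}$ is a cyclic vector of $N_{b_{0}}$. Then $U_{0}$ is scalar, and $\tilde\gamma=\gamma$.
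\end{proof}

\subsection{The second case: $f_{0}\not\equiv0$ and $b_{0}(0)=0$}

\begin{prop}\label{case2}
If $b_{0}(0)=0$ and $f_{0}$ has finite order $r\geq0$ at $0$, then $\Omega(f,b)$ is isomorphic to $\Omega(t^{r},-\frac t{r+2})$.
\end{prop}

\begin{proof}
Let $\kappa=\frac1{r+2}$. The coefficient of $t^{r}$ in (\ref{flat0}) gives $b_{0}'(0)=-\kappa$. So $u=b_{0}^{2}f_{0}$ has order $r+2$, and $-b_{0}u'=u$ by (\ref{flat0}). Taking $u^{\kappa}$ as the new coordinate, we may assume that $b_{0}=-\kappa t$. By Lemma \ref{app-lin} there is a coordinate $\tau$ with $V\tau=\kappa\tau$, so by Proposition \ref{key} we may assume that $b=-\kappa t$. Now (\ref{flat}) reads
$$
(r+2)z\partial_{z}f+tf'=rf .
$$
A monomial $z^{n}t^{k}$ occurring in $f$ must satisfy $(r+2)n+k=r$. Hence $f=at^{r}$. By Lemma \ref{invariants}, $a\neq0$ and a rescaling of $t$ makes $a=1$.
\end{proof}

\subsection{The third case: $q\neq0$}\label{third}

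\begin{lem}\label{straight}
If $b_{0}(0)\neq0$, then $\Omega(f,b)$ is isomorphic to a structure with $b=1$. Two structures with $b=1$ are isomorphic if their restrictions to $t=0$ are related by a matrix in $GL_{2}(\R_{z})$.
\end{lem}

\begin{proof}
There is a coordinate $\tau$ with $V\tau=-1$ and $\tau(z,0)=0$. In the holomorphic setting, $-\tau$ is the time of the flow of $V$, counted from the transversal $t=0$. In the formal setting, the equation $b\tau'=1+z\partial_{z}\tau$ is a sequence of linear differential equations for $\tau_{0},\tau_{1},\dots$, all solvable on a disc where $b_{0}\neq0$. Proposition \ref{key} gives the first claim.

Let $b=1$. In the variables $w=ze^{t}$ and $\sigma=t$ we have $\partial_{\sigma}=-V$, and $\nabla_{V}$ has no pole. By Lemma \ref{transport}, $\Omega(f,1)$ is gauge isomorphic to its restriction to $t=0$, with $z$ replaced by $ze^{t}$. The second claim follows.
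\end{proof}

Let $F=f(z,0)$, so that $F(0)=q$. The flat sections $y_{1}s_{1}+y_{2}s_{2}$ of $\Omega(f,1)|_{t=0}$ are the solutions of
$$
z\partial_{z}y_{1}=\tfrac12y_{1}-Fy_{2},\qquad z^{2}\partial_{z}y_{2}=-y_{1}-\tfrac z2y_{2}.
$$
Put $z=4q/x^{2}$ and $y_{2}=x^{1/2}v$, and denote $d/dx$ by a dot. The system becomes
\begin{equation}\label{Q}
\begin{pmatrix}y_{1}\\y_{2}\end{pmatrix}=x^{1/2}\,Q\begin{pmatrix}v\\ \dot v/x\end{pmatrix},\qquad
Q=\begin{pmatrix}-z/4&2q\\1&0\end{pmatrix}\in GL_{2}(\R_{z}),
\end{equation}
together with
\begin{equation}\label{bessel}
\ddot v=(1+p)v,\qquad p=\frac Fq-1-\frac1{4x^{2}} .
\end{equation}
Here $p$ is a series in $x^{-2}$ without constant term. We shall use solutions $v_{+}$, $v_{-}$ of (\ref{bessel}) such that
\begin{equation}\label{asymp}
v_{\pm}=e^{\pm x}\big(1+O(x^{-1})\big),\qquad \dot v_{\pm}=\pm e^{\pm x}\big(1+O(x^{-1})\big).
\end{equation}
For such solutions,
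$$
W:=\begin{pmatrix}v_{+}&v_{-}\\ \dot v_{+}/x&\dot v_{-}/x\end{pmatrix}
=\diag(1,x^{-1})\left[\begin{pmatrix}1&1\\1&-1\end{pmatrix}+O(x^{-1})\right]\diag(e^{x},e^{-x}).
$$
If $\tilde W$ is built in the same way from a second structure $\Omega(\tilde f,1)$ with the same $q$, the exponentials cancel in $G:=W\tilde W^{-1}$. We get
\begin{equation}\label{G}
G^{\pm1}=\diag(1,x^{-1})\big(\Id+O(x^{-1})\big)\diag(1,x)=O(1).
\end{equation}
By (\ref{Q}), the matrix $QGQ^{-1}$ takes the flat sections of the second restriction to those of the first. By Lemma \ref{straight}, {\it the two structures are therefore isomorphic as soon as $G\in GL_{2}(\R_{z})$.}

\begin{prop}\label{case3}
Two formal reduced structures with the same $q\neq0$ are formally isomorphic.
\end{prop}

\begin{proof}
Assume that $b=1$ for both. The series $v_{+}=e^{x}u$ with $u=1+\sum_{k\geq1}a_{k}x^{-k}$ solves (\ref{bessel}) if $\ddot u+2\dot u=pu$. The coefficient of $x^{-k-1}$ in this equation expresses $2ka_{k}$ through $a_{1},\dots,a_{k-1}$, so a formal solution exists. With $v_{-}(x)=v_{+}(-x)$, relations (\ref{asymp}) hold formally. The substitution $x\mapsto-x$ exchanges the columns of $W$ and those of $\tilde W$, so $G$ is even in $x$. By (\ref{G}), $G\in GL_{2}(\C[[z]])$.
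\end{proof}

\subsection{Proof of Theorems \ref{thm-formal} and \ref{thm-unique}}

All pairs listed in Theorem \ref{thm-formal} satisfy (\ref{flat}). Proposition \ref{case1} leads to iii). Proposition \ref{case2} leads to ii), or to i) with $c_{0}=0$. The pair i) has $q=c_{0}^{2}$, so Proposition \ref{case3} leads to i) with $c_{0}\neq0$. This proves Theorem \ref{thm-formal}.

The constants $c$, $\alpha$ are invariants. The order of $f_{0}$ separates i), ii) and iii), and determines $r$. Within i), the number $q=c_{0}^{2}$ is a complete invariant by Lemma \ref{invariants} and Proposition \ref{case3}. Within iii), Proposition \ref{case1} applies. The two members of an isomorphic pair have different $b_{0}$, and $b_{0}$ is a gauge invariant by Lemma \ref{invariants}. This proves Theorem \ref{thm-unique}. \qed

\section{Holomorphic classification}\label{holom}

We now work in the holomorphic setting. We call a $(TE)$-structure {\it elementary} if $q=0$, and we denote by $\mu$ the trace of the monodromy of its reduced part around $z=0$. This monodromy has determinant one, so $\mu$ does not depend on the orientation of the loop.

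For $c_{0}\in\C^{*}$ consider the following solutions of (\ref{flat}):
\begin{equation}\label{hnf}
\begin{aligned}
f&=1,& b&=c_{0}-\tfrac t2;\\
f&=c_{0}^{2}(1-t)^{-1},& b&=1-t;\\
f&=\big(1+\tfrac\lambda{c_{0}}t\big)^{-2-\frac1\lambda},\qquad& b&=c_{0}+\lambda t\quad(\lambda\in\C^{*});\\
f&=c_{0}^{2}e^{-t},& b&=1.
\end{aligned}
\end{equation}
In each line $q=c_{0}^{2}$ and $b'$ is a constant, which we always denote by $\lambda$. The first line is the formal normal form i), and the others are the normal forms in Theorem 44 of \cite{DH}. The next theorem contains the holomorphic classification of that paper (Corollaries 46 and 47, see Remark \ref{compare}).

\begin{thm}\label{thm-hol}
i) An elementary $(TE)$-structure over $\N$ is holomorphically isomorphic to each of its formal normal forms.

ii) Two non-elementary $(TE)$-structures over $\N$ are holomorphically isomorphic if and only if they have the same $(c,\alpha,q,\mu)$.

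iii) Every non-elementary $(TE)$-structure over $\N$ is holomorphically isomorphic to $\omega_{c,\alpha}\Id+\Omega(f,b)$ with $(f,b)$ from (\ref{hnf}). Two such structures are holomorphically isomorphic if and only if
$$
\tilde c=c,\qquad\tilde\alpha=\alpha,\qquad\tilde c_{0}^{2}=c_{0}^{2},\qquad\tilde\lambda\in\pm\lambda+2\Z .
$$
\end{thm}

\begin{proof}
i) Propositions \ref{case1} and \ref{case2} were proved in the holomorphic setting too. They give a holomorphic isomorphism with one formal normal form. By Theorem \ref{thm-unique} there is a second one only for $b=\pm\lambda t+1$, and these two are holomorphically isomorphic by Proposition \ref{case1}.

ii) The four numbers are invariants. Conversely, take two structures $\Omega(f,1)$ and $\Omega(\tilde f,1)$ with the same $q\neq0$ and the same $\mu$. Since $p$ is even, the operator $(Mv)(x)=v(e^{i\pi}x)$ acts on the solutions of (\ref{bessel}) on the universal cover of a punctured neighbourhood of $x=\infty$. It reverses the sign of Wronskians, so $\det M=-1$. The path from $x$ to $e^{i\pi}x$ is a simple loop around $z=0$, and $y_{2}=x^{1/2}v$, so $\mu=i\tr M$.

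Let $v_{-}$ be the solution given by Lemma \ref{app-rec} and put $v_{+}=M^{-1}v_{-}$. Then (\ref{asymp}) holds uniformly for $0\leq\arg x\leq\pi$. We have $Mv_{+}=v_{-}$ and, by the Cayley--Hamilton theorem, $Mv_{-}=v_{+}+(\tr M)v_{-}$. Thus
$$
W(e^{i\pi}x)=W(x)\begin{pmatrix}0&1\\1&-i\mu\end{pmatrix},
$$
and the same relation holds for $\tilde W$. So $G=W\tilde W^{-1}$ is a single-valued function of $z$ on a punctured disc. The sector $0\leq\arg x\leq\pi$ covers this punctured disc, so $G$ and $G^{-1}$ are bounded by (\ref{G}). Their singularity at $z=0$ is removable, and $G\in GL_{2}(\C\{z\})$. By Section \ref{third}, the two structures are isomorphic.

iii) For a pair from (\ref{hnf}), the restriction of $\Omega(f,b)$ to $t=0$ is
$$
\begin{pmatrix}-\frac{\lambda+1}2&f(0)b(0)\\[2pt] b(0)/z&\frac{\lambda+1}2\end{pmatrix}\frac{dz}z ,
$$
which is defined on all of $\C^{*}$. Compute $\mu$ along the circle $|z|=\rho$ and let $\rho\to\infty$. The matrix tends uniformly to a constant triangular one, so
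$$
\mu=2\cos\pi(\lambda+1)=-2\cos\pi\lambda .
$$
Hence the pairs (\ref{hnf}) realize every $(q,\mu)\in\C^{*}\times\C$, and both claims follow from ii).
\end{proof}

\begin{rem}\label{compare}{\rm
i) In \cite{DH}, being elementary is defined by a condition which amounts to regular singularity of the reduced part at $t=0$. This agrees with $q=0$. Indeed, the restriction is logarithmic in the basis $\underline s\cdot S$ in the first case, and in the basis of the normal form in the second. For $q\neq0$ it has solutions of exponential growth.

ii) The values $\lambda=-\frac12,-1,-\frac32$ in the third line of (\ref{hnf}) do not arise in \cite{DH}. By Theorem \ref{thm-hol} iii) they can be omitted, being covered by the first two lines. The first line also shows that a non-elementary structure is holomorphically isomorphic to its formal normal forms exactly when $\mu=0$.

iii) The isomorphism criterion in \cite{DH} uses the constant $c_{1}$ defined by $16c_{0}c_{1}=4(\lambda+1)^{2}-1$. With $X=c_{0}c_{1}$ and $\tilde X=\tilde c_{0}\tilde c_{1}$, it asks that
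$$
4(X-\tilde X)^{2}-8k^{2}(X+\tilde X)+(4k^{2}-1)k^{2}
$$
vanish for some integer $k=n-1\geq1$. The accompanying inequalities say that $k$ is the least such integer. This expression equals
$$
\tfrac14\big((\lambda+\tilde\lambda+2)^{2}-4k^{2}\big)\big((\lambda-\tilde\lambda)^{2}-4k^{2}\big).
$$
So the two criteria agree once the case $k=0$, that is $X=\tilde X$, is added to the one in \cite{DH}. This case has to be included, as it contains the isomorphism $c_{0}\mapsto-c_{0}$ of Lemma 30 ii) there.}
\end{rem}

\section{Euler fields induced by $(TE)$-structures}\label{euler}

A vector field $E$ on $\N$ is an Euler field if $L_{E}(\circ)=\circ$. Evaluated on $\partial_{1}$ and $\partial_{2}$, this says that $[\partial_{1},E]=\partial_{1}$ and $[\partial_{2},E]\circ\partial_{2}=0$. Equivalently,
$$
E=(t_{1}-c)\partial_{1}+g(t)\partial_{2},\qquad c\in\C,\ g\in\C\{t\}.
$$
Automorphisms of $\N$ fix $c$ and act on $g\partial_{t}$ by coordinate changes. The following statement combines Theorem 48 and Proposition 51 of \cite{DH}. Its first part is the classical normal form of vector fields in one variable (see \cite{IY}).

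\begin{thm}
i) Each orbit of $\mathrm{Aut}(\N)$ on Euler fields contains exactly one field for which $g$ is one of
$$
0,\qquad1,\qquad at\ \ (a\in\C^{*}),\qquad t^{r}(1+at^{r-1})\ \ (r\in\Z_{\geq2},\ a\in\C).
$$
ii) An Euler field comes from a $(TE)$-structure over $\N$ if and only if this $g$ is $0$, $1$, $at$ or $t^{2}$.
\end{thm}

\begin{proof}
i) For $g\neq0$, the order $r$ of $g$ and the residue $\rho$ of $dt/g$ are invariants, and the list realizes each possible pair $(r,\rho)$ once. We show that $(r,\rho)$ determines the orbit. For $r=0$ use the coordinate $\int dt/g$, and for $r=1$ use $\exp(\rho^{-1}\int dt/g)$. For $r\geq2$ write $\int dt/g=t^{1-r}\phi(t)+\rho\log t$ with $\phi$ a unit, and define $\tilde\phi$ likewise for a second germ $\tilde g$ with the same $(r,\rho)$. The map $t\mapsto tu(t)$ takes $g\partial_{t}$ to $\tilde g\partial_{t}$ if
$$
u^{1-r}\tilde\phi(tu)+\rho\,t^{r-1}\log u=\phi(t).
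$$
The implicit function theorem gives a solution with $u(0)^{r-1}=\tilde\phi(0)/\phi(0)$.

ii) The Euler field of $\omega_{c,\alpha}\Id+\Omega(f,b)$ has $g=-b_{0}$. By Theorem \ref{thm-formal} and Lemma \ref{invariants}, after an automorphism $b_{0}$ is $t^{2}$ or has degree at most one. So the condition is necessary. Conversely, $(f,b)=(0,-g)$ satisfies (\ref{flat}) for each of the four functions $g$, and $(TE)$-structures can be pulled back by automorphisms.
\end{proof}

\section{Appendix: differential equations}

The three lemmas below are classical. For the first two see \cite{IY}, and for the third see Chapter 7 of \cite{Ol}.

\begin{lem}\label{app-fuchs}
If $K$ is a square matrix over $\C\{z\}$, then every formal power series solution of $z\partial_{z}u+Ku=0$ converges.
\end{lem}

\begin{proof}
We have $(n+K_{0})u_{n}=-\sum_{j=1}^{n}K_{j}u_{n-j}$. Choose $\delta>0$ such that $\sum_{j\geq1}\|K_{j}\|\delta^{j}\leq1$. For large $n$ we have $\|(n+K_{0})^{-1}\|\leq1$, and so $\|u_{n}\|\delta^{n}\leq\max_{j<n}\|u_{j}\|\delta^{j}$. Hence $\|u_{n}\|\delta^{n}$ is bounded.
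\end{proof}

\begin{lem}\label{app-lin}
Let $V=z\partial_{z}+(\kappa t+zg)\partial_{t}$, where $0<\kappa\leq\frac12$ and $g\in\R$. Then $V\tau=\kappa\tau$ has a solution $\tau\in t+z\R$.
\end{lem}

\begin{proof}
The operator $L=z\partial_{z}+\kappa t\partial_{t}-\kappa$ annihilates $t$. For $n\geq1$ it multiplies $z^{n}t^{k}$ by $n+\kappa(k-1)\geq\kappa(k+1)$, so it is invertible on $z\R$. Let $Pu=L^{-1}(zgu')$. It suffices to solve $\tau+P\tau=t$, and we take $\tau=\sum_{j\geq0}(-P)^{j}t$. This series converges $z$-adically, with all coefficients holomorphic on the disc of $g$, which settles the formal setting.

In the holomorphic setting use the norm $\|\sum a_{nk}z^{n}t^{k}\|=\sum|a_{nk}|\delta^{n}\rho^{k}$. In $P(z^{n}t^{k})$, differentiation contributes a factor $k$. All resulting monomials have degree at least $k-1$ in $t$, so $L^{-1}$ divides them by at least $\kappa k$. Hence $\|P\|\leq\delta\|g\|/(\kappa\rho)$, which is less than one if first $\rho$ and then $\delta$ are chosen small.
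\end{proof}

\begin{lem}\label{app-rec}
Let $p$ be holomorphic near $x=\infty$ with $p=O(x^{-2})$. Then $\ddot v=(1+p)v$ has a solution with $v=e^{-x}(1+O(x^{-1}))$ and $\dot v=-e^{-x}(1+O(x^{-1}))$, uniformly for $-\pi\leq\arg x\leq\pi$.
\end{lem}

\begin{proof}
On $H=\{|x|\geq\rho,\ \mathrm{Im}\,x\geq0\}$ consider the equation
$$
u(x)=1+\frac12\int_{x}^{x+i\infty}\big(1-e^{2(x-\xi)}\big)p(\xi)u(\xi)\,d\xi .
$$
On the vertical ray $\xi=x+is$, $s\geq0$, we have $|e^{2(x-\xi)}|=1$ and $|\xi|^{2}\geq|x|^{2}+s^{2}$. So the integral is at most $C|x|^{-1}\sup|u|$ in absolute value. For large $\rho$ the right hand side is thus a contraction on the bounded continuous functions on $H$ which are holomorphic in the interior. Its fixed point satisfies
$$
u=1+O(x^{-1}),\qquad\dot u=-\int_{x}^{x+i\infty}e^{2(x-\xi)}pu\,d\xi=O(x^{-1}),\qquad\ddot u=2\dot u+pu .
$$
Hence $v=e^{-x}u$ is a solution with the required behaviour for $0\leq\arg x\leq\pi$. Downward rays give such a solution for $-\pi\leq\arg x\leq0$. The Wronskian of the two solutions is constant and tends to zero along the positive real axis. They are therefore proportional, and they are equal because their quotient tends to one.
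\end{proof}

\end{document}
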